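\documentclass[a4paper, 11pt, parskip=half-]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{maintheorem}{Theorem~\ref{thm:main}}

\newcommand\id{\mathrm{id}}
\newcommand\tr{\mathrm{tr}}
\newcommand\ev{\mathrm{ev}}
\newcommand\coev{\mathrm{coev}}
\newcommand\Zb{\mathbb{Z}}
\newcommand\Bc{\mathcal{B}}
\newcommand\Cc{\mathcal{C}}
\newcommand\Dc{\mathcal{D}}
\newcommand\Fc{\mathcal{F}}
\newcommand\Kc{\mathcal{K}}
\newcommand\Sc{\mathcal{S}}
\newcommand\Lsp{\mathcal{L}^\textsf{sp}_\Fc}
\newcommand\Lor{\mathcal{L}^\textsf{or}_\Fc}
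\newcommand\Zor{\mathcal{Z}^\textsf{or}}
\newcommand\Zsp{\mathcal{Z}^\textsf{sp}}
\newcommand\sVect{\textsf{sVect}}
\newcommand\Bordor{\textsf{Bord}^\textsf{or}_3}
\newcommand\Bordsp{\textsf{Bord}^\textsf{sp}_3}

\title{Three-Dimensional Spin TFTs\\ from Generalised Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We extend the generalised orbifold construction for three-dimensional TFTs with line defects to spin manifolds. The input is an oriented TFT with line defects in an arbitrary ribbon category $\Cc$, and a rigid monoidal category $\Fc$ over $\Cc$ which is Frobenius and separable. It need not be pivotal, semisimple or linear. We show that the double dual of $\Fc$ is an involution and that gauging $\Fc$ gives a spin TFT, with line defects along which the spin structure may be singular. Modules over a commutative Frobenius algebra give the spin TFTs of Gr\"one and Runkel, who raised the problem of finding this extension. Spherical fusion categories give the oriented orbifolds of Reshetikhin-Turaev theories.
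\end{abstract}

\tableofcontents

\section{Introduction}
Spin refinements of Witten-Reshetikhin-Turaev theories go back to \cite{BM96,Bel98}. State sums on spin three-manifolds were later obtained from fusion super-categories with a pivotal structure \cite{GK16,BGK17,ALW19}. Gr\"one and Runkel \cite{GR24} found a construction that applies to any oriented TFT with line defects in a ribbon category $\Cc$. They insert a one-skeleton coloured by a commutative $\Delta$-separable Frobenius algebra $A\in\Cc$ and obtain a spin TFT.

For oriented theories, gauging a commutative algebra is only one instance of the generalised orbifold construction \cite{CRS19,CRS20,CMRSS21}, in which a two-skeleton is inserted. That construction also gauges finite symmetry groups, produces Turaev-Viro theories from the trivial TFT, and can undo a condensation \cite{Mul22}. Its extension to the spin case was left open in \cite[Sec.\,1]{GR24}. Conceptual frameworks for orbifolds with tangential structure have since been proposed in \cite{CL25,Mue25}. Here we carry out the extension for every oriented TFT allowed in \cite{GR24}.

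We describe what is gauged by the category $\Fc$ of lines on the wall between the original and the gauged theory. For modular $\Cc$, orbifold data lead to the same theories as spherical fusion categories $\Fc$ with a ribbon functor from $\Cc$ to their Drinfeld centre \cite{Mul22}. We drop the spherical structure, as well as semisimplicity and linearity. What we keep is a Frobenius condition and a separability condition (Definition~\ref{def:datum}). Our main result is

\begin{maintheorem}
Let $\Cc$ be a ribbon category, $\Sc$ an idempotent-complete symmetric monoidal category, and $\Zor:\Bordor(\Cc)\to\Sc$ a TFT respecting $\Cc$-skein relations. Gauging a separable Frobenius category $\Fc$ over $\Cc$ defines a symmetric monoidal functor
\[
 \Zsp_\Fc:\Bordsp(\Lsp)\to\Sc
\]
which respects $\Lsp$-skein relations.
\end{maintheorem}

Here $\Lsp$ is a $\Zb_2$-graded ribbon category, a twisted centre of $\Fc$ relative to $\Cc$. The spin structure is singular along its odd lines. On a closed manifold, $\Zsp_\Fc$ is the value of $\Zor$ on a ribbon graph read off from a Heegaard diagram.

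If $\Fc$ is the category of $A$-modules, the theorem becomes the main theorem of \cite{GR24} (Proposition~\ref{prop:GR}). If $\Fc$ is spherical fusion and $\Zor$ is a Reshetikhin-Turaev TFT, we obtain the orbifold theories of \cite{CMRSS21} (Proposition~\ref{prop:RT}). The hypotheses hold for all fusion categories of non-zero dimension (Proposition~\ref{prop:fusion}), and for a class of graded extensions of an arbitrary linear ribbon category (Section~\ref{sec:graded}). In Example~\ref{ex:RP3} we obtain a spin-dependent TFT from an oriented one in which no commutative algebra detects spin structures. We also extend the formula of \cite{GR24} for the sum over spin structures on a closed manifold (Proposition~\ref{prop:refinement}).

Spin structures appear because the double dual of $\Fc$ defines an action of $\Zb_2$ (Proposition~\ref{prop:radford}). This generalises the identity $N_A^2=\id_A$ for the Nakayama automorphism in \cite{GR24}. It is a relative form of the Radford theorem of \cite{ENO04}, and as in \cite{FSS20} it comes from comparing two descriptions of Serre duality. For complex fusion super-categories, spin invariance of the associated fully extended TFT was proved in \cite{FST26}, confirming a conjecture of \cite{DSPS20}. That work uses the cobordism hypothesis and concerns finite semisimple categories.

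Our topological method adapts the handle-by-handle evaluation of Walker \cite{Wal21} and the alterfold moves of \cite{LMWW23}, so that the result is a $\Cc$-coloured graph instead of a number. The separability condition is modelled on the cutting and chromatic morphisms of \cite{CGHP23}. Related graphical calculi for monoidal categories over a braided category appear in \cite{HPT16,GG26}. We do not treat other dimensions, or surface defects which are not networks of lines. Both are allowed in the oriented framework of \cite{CRS19}.

\medskip

Section~\ref{sec:geometry} collects the facts we need about handles and spin structures.

Section~\ref{sec:algebra} introduces separable Frobenius categories and their line defects.

Section~\ref{sec:gauging} contains the gauging construction and the sum over spin structures.

Section~\ref{sec:applications} compares it with earlier constructions and gives examples.

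\section{Spin Geometry}\label{sec:geometry}
Manifolds are smooth and oriented, and corners are rounded without mention.

\subsection{Handle Decompositions}
A \emph{cocore} in a compact three-manifold $W$ is a properly embedded disc $C$ of dimension $0$, $1$, $2$ or $3$. Thus $C$ is an interior point, an arc, a disc, or a component of $W$ which is a ball. We write $W_C$ for the complement of an open tubular neighbourhood of $C$. A \emph{dismantling} of $W$ is a sequence of such removals ending in the empty manifold. It is a handle decomposition read backwards.

Consecutive cocores $C\subset W$ and $C'\subset W_C$ \emph{cancel} in the following three cases:
\begin{itemize}
\item $C$ is a point and $C'$ is an arc from the new boundary sphere to $\partial W$;
\item $C$ is an arc and $C'$ comes from a disc in $W$ bounded by $C$ and an arc in $\partial W$;
\item $C$ is a disc which separates the ball $C'$ from the rest of $W$.
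\end{itemize}
In each case we have removed a ball meeting $\partial W$ in a disc. Pushing the boundary back across this ball identifies $(W_C)_{C'}$ with $W$.

\begin{theorem}[\cite{Cer70}, see also {\cite[Sec.\,2]{Juh18}}]\label{thm:cerf}
Any two dismantlings of $W$ are related by finitely many of the following operations:
\begin{enumerate}
\item at some stage, apply to all remaining cocores a diffeomorphism of the current manifold which is isotopic to the identity;
\item exchange two consecutive cocores which are disjoint cocores of the earlier manifold;
\item insert or delete a cancelling pair.
\end{enumerate}
\end{theorem}

Handle slides are included in the first operation.

\subsection{Spin Structures}
A spin structure will be an actual double cover of the frame bundle, and the two preimages of a frame are its \emph{lifts}. On a cooriented surface in a spin three-manifold, a tangent direction determines a frame and so has two lifts. Turning the direction by $2\pi$ exchanges them.

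Let $E\subset W$ be a ribbon graph whose strands have degrees in $\Zb_2$ that add up to zero at each coupon. A spin structure on $W\setminus E$ is \emph{admissible} if it extends across exactly the even strands. In a ball, the first homology of the complement of $E$ is generated by meridians, with one relation for each coupon. So there is exactly one admissible spin structure up to isomorphism. If $E$ is modified inside a ball, the spin structure outside therefore extends over the ball, uniquely up to isomorphism relative to the outside.

\section{Separable Frobenius Categories}\label{sec:algebra}
We fix a ribbon category $\Cc$ with braiding $c$, twist $\theta$ and pivotal structure $\delta_x:x\to x^{**}$. Duality morphisms are written $\ev_X:X^*\otimes X\to1$ and $\coev_X:1\to X\otimes X^*$. We suppress coherence isomorphisms, including those for duals. Diagrams are read upwards, and in $c_{x,y}$ the strand $x$ lies on top.

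\subsection{Categories over a Ribbon Category}
A \emph{category over $\Cc$} is a rigid monoidal category $\Fc$ with a braided functor from $\Cc$ to its Drinfeld centre. Explicitly, there is a monoidal functor $F:\Cc\to\Fc$ and there are isomorphisms
\[
 \beta_{X,x}:X\otimes Fx\to Fx\otimes X\,,
\]
natural and multiplicative in both arguments, with $\beta_{Fy,x}=Fc_{y,x}$. So $Fx$-strands may pass under all of $\Fc$. Taking mates gives $\beta_{X,x}^{**}=\beta_{X^{**},x^{**}}$.

For $g:Y\otimes X\to Y'\otimes X^{**}$ and $g':Fx\otimes X^{**}\otimes Y\to X\otimes Y'$ we define the right and left closures
\begin{align*}
 \tr^r_X(g)&=(\id\otimes\ev_{X^*})(g\otimes\id_{X^*})(\id\otimes\coev_X)\,,\\
 \tr^l_X(g')&=(\ev_X\otimes\id)(\id_{X^*}\otimes g')(\beta^{-1}_{X^*,x}\otimes\id)(\id_{Fx}\otimes\coev_{X^*}\otimes\id)\,.
\end{align*}

\begin{definition}\label{def:datum}
A \emph{Frobenius category} over $\Cc$ is a category $\Fc$ over $\Cc$ for which $F$ has a right adjoint $R$, with counit $v_X:FRX\to X$, together with maps $\tau:\Fc(Fx,1)\to\Cc(x,1)$ natural in $x$, such that
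\begin{equation}\tag{F}\label{eq:F}
 \Fc(X,1)\to\Cc(RX,1)\,,\quad b\mapsto\tau(bv_X)\,,\qquad\text{is bijective for all }X\,.
\end{equation}
Let $\Lambda_X:X\to X$ be the morphism provided by Lemma~\ref{lem:tau} below. We call $\Fc$ \emph{separable} if there exist $P\in\Fc$, $w:P\to P^{**}$ and $\phi:1\to1$ with
\begin{align}
 \tr^r_P\big((\id_X\otimes w)\Lambda_{X\otimes P}\big)&=\id_X\quad\text{for all }X\,,\tag{S1}\label{eq:S1}\\
 \tr^r_P(w\otimes\phi)&=\id_1\,.\tag{S2}\label{eq:S2}
\end{align}
\end{definition}

We extend $\tau$ to maps $\Fc(Fx,Fy)\to\Cc(x,y)$ by requiring
\[
 \ev_y(\id_{y^*}\otimes\tau(g))=\tau\big(\ev_{Fy}(\id_{Fy^*}\otimes g)\big)\,.
\]

\begin{lemma}\label{lem:tau}
Let $\Fc$ be a Frobenius category over $\Cc$.
\begin{enumerate}
\item We have $\tau\big(Fh\circ(\id_{Fy}\otimes g\otimes\id_{Fy'})\circ Fh'\big)=h\circ(\id_y\otimes\tau(g)\otimes\id_{y'})\circ h'$.
\item There is a unique $u_X:X\to FRX$ with $\tau(u_Xv_X)=\id_{RX}$. It is natural in $X$, and for all $a:Fx\to X$ and $b:X\to Fy$,
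\begin{equation}\label{eq:cut}
 v_X\circ F\tau(u_Xa)=a\,,\qquad F\tau(bv_X)\circ u_X=b\,.
\end{equation}
\end{enumerate}
We set $\Lambda_X:=v_Xu_X$.
\end{lemma}
\begin{proof}
1) Compatibility with $h$, $h'$ and with tensoring on the left follows from naturality of $\tau$ in $x$. Tensoring with $\id_{Fy'}$ on the right is conjugate, by braidings of $\Cc$, to tensoring on the left.

2) By duality, $y^*\otimes RX$ with counit $\id\otimes v_X$ is a choice of $R(Fy^*\otimes X)$. So \eqref{eq:F} for $Fy^*\otimes X$ says that $b\mapsto\tau(bv_X)$ is a bijection $\Fc(X,Fy)\to\Cc(RX,y)$. This defines $u_X$. The two sides of the second identity have the same image under this bijection. So do $u_Yf$ and $FRf\circ u_X$ for $f:X\to Y$. For the first identity write $a=v_XFh$. Then $\tau(u_Xa)=h$ by 1).
\end{proof}

\begin{remark}
The functor $U=R(-\otimes P)$ has left adjoint $F(-)\otimes{}^*P$ and right adjoint $F(-)\otimes P^*$. Hence morphisms $w$ correspond to $\Cc$-module transformations $\mathrm{Id}\Rightarrow FU(-)\otimes{}^*P$, and \eqref{eq:S1} says that this transformation splits the counit. So \eqref{eq:S1} can be met whenever the $\Cc$-module category $\Fc$ is that of modules over a separable algebra in $\Cc$, i.e.\ when it describes a surface defect made from lines. Condition \eqref{eq:S2} replaces invertibility of the global dimension.
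\end{remark}

For the rest of this section $\Fc$ is a Frobenius category over $\Cc$.

\subsection{The Double Dual}
When closing a strand leaves a morphism $Fx\to1$, we abbreviate $t^r=\tau\circ\tr^r$ and $t^l=\tau\circ\tr^l$.

\begin{lemma}\label{lem:nondeg}
Every family of maps $\Fc(Fx\otimes X^{**},Y)\to\Cc(x,1)$ natural in $x$ has the form $g\mapsto t^r(hg)$ for a unique $h:Y\to X^{****}$. It also has the form $g\mapsto t^l(h'g)$ for a unique $h':Y\to X$.
\end{lemma}
\begin{proof}
By the Yoneda lemma and \eqref{eq:F}, a natural family $\Fc(Fx,V)\to\Cc(x,1)$ is given by $a\mapsto\tau(ba)$ for a unique $b:V\to1$. Bend the $X^{**}$-strand of $g$ to the right, and apply this to $V=Y\otimes X^{***}$. The morphisms $b$ then correspond to the morphisms $h$. Bending the strand to the left, over the $Fx$-strand, gives $V=X^*\otimes Y$ and the morphisms $h'$.
\end{proof}

\begin{proposition}\label{prop:radford}
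There are unique isomorphisms $\rho_X:X\to X^{****}$ with
\begin{equation}\label{eq:rho}
 t^l(g)=t^r(\rho_Xg)\qquad\text{for all }g:Fx\otimes X^{**}\to X\,.
\end{equation}
They are natural and monoidal, and satisfy $\rho_{Fy}=F(\delta_{y^{**}}\delta_y)$ and $\rho_{X^{**}}=\rho_X^{**}$.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:nondeg} gives a bijection $h'\mapsto h$ natural in $Y$. It is therefore composition with an isomorphism $\rho_X$. We check each property using the uniqueness of $h$.

For $f:X\to Y$ and $g:Fx\otimes Y^{**}\to X$, sliding $f$ around the closures gives
\[
 t^r(\rho_Yfg)=t^l(fg)=t^l\big(g(\id\otimes f^{**})\big)=t^r\big(\rho_Xg(\id\otimes f^{**})\big)=t^r(f^{****}\rho_Xg)\,.
\]
So $\rho$ is natural. It is monoidal because for $g:Fx\otimes X^{**}\otimes Y^{**}\to X\otimes Y$,
\[
 t^l(g)=t^r\big(\rho_Y\tr^l_X(g)\big)=t^l\big(\tr^r_{Y^{**}}((\id\otimes\rho_Y)g)\big)=t^r\big((\rho_X\otimes\rho_Y)g\big)\,.
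\]

For $X=Fy$, Lemma~\ref{lem:tau}\,(1) lets us move $\tau$ inside both closures. The claim for $\rho_{Fy}$ then says that the left and right closures of $\tau(g)$ agree in $\Cc$. They do, since swinging the closing arc in front of the coupon and the $x$-strand is an isotopy of ribbon graphs.

Finally, $\delta_x\theta_x=(\ev_x\otimes\id)(c_{x^*,x}^{-1}\otimes\id)(\id_x\otimes\coev_{x^*})$ in any ribbon category. For $g:Fx\to1$, naturality of $\beta$ with respect to $g^*:1\to Fx^*$ therefore gives
\begin{equation}\label{eq:nakayama}
 g^{**}\circ F(\delta_x\theta_x)=\ev_{Fx}\,\beta^{-1}_{Fx^*,x}(\id\otimes g^*)=\ev_{Fx}(g^*\otimes\id)=g\,.
\end{equation}
The same identity holds for $\tau(g)$ in $\Cc$, so $\tau(g^{**})=\tau(g)^{**}$. The double dual also commutes with both closures. Applying it to \eqref{eq:rho} shows that $\rho_X^{**}$ satisfies the equation which defines $\rho_{X^{**}}$.
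\end{proof}

Thus the double dual and $\rho$ form an action of $\Zb_2$, which we now make strict. Consider tuples $(X_0,X_1,j_0,j_1)$ with isomorphisms $j_a:X_{a+1}\to X_a^{**}$ such that $j_a^{**}j_{a+1}=\rho_{X_a}$ for $a\in\Zb_2$. Morphisms are pairs $(f_0,f_1)$ with $j_af_{a+1}=f_a^{**}j_a$. Tensor products and duals are taken componentwise. Projection to $X_0$ is a monoidal equivalence: $f_1$ is determined by $f_0$, and $X$ lifts to $(X,X^{**},\id,\rho_X)$. The functor $F$ lifts to $x\mapsto(Fx,Fx,F\delta_x,F\delta_x)$.

From now on we replace $\Fc$ by this category. Exchanging the indices is a strict involution $D$ which preserves tensor products, duals and $\beta$. The pair $(j_0,j_1)$ is a monoidal natural isomorphism $j_X:DX\to X^{**}$, and
\begin{equation}\label{eq:D}
 DF=F\,,\quad j_{Fx}=F\delta_x\,,\quad Dj_X=j_{DX}\,,\quad j_X^{**}j_{DX}=\rho_X\,,\quad \tau(Dg)=\tau(g)\,.
\end{equation}
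The last identity holds because, by \eqref{eq:nakayama},
\begin{equation}\label{eq:Dtheta}
 Dg=g\circ F\theta_x^{-1}\qquad\text{for }g:Fx\to1\,.
\end{equation}

\subsection{Nets on Spin Surfaces}\label{sec:nets}
A \emph{net} on a spin surface consists of oriented strands and coupons, with the following colouring. At each point of a strand, each lift of its direction is assigned an object of $\Fc$. This assignment is locally constant, and changing the lift applies $D$. In the same way each lift of the upward direction of a coupon is assigned a morphism. Its source and target are read from the adjacent strands. A strand pointing upwards contributes its colour at the given lift. A strand pointing downwards contributes the dual of its colour at the lift turned by $+\pi$.

To evaluate a net in the plane, fix a lift of the upward direction, make all coupons upright and read the colours by the same rule. Cups and caps traversed from right to left are $\coev_X$ and $\ev_X$. Those traversed from left to right are
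\[
 (\id\otimes j_X^{-1})\coev_{X^*}:1\to X^*\otimes DX\,,\qquad \ev_{X^*}(j_X\otimes\id):DX\otimes X^*\to1\,.
\]

\begin{lemma}\label{lem:nets}
\begin{enumerate}
\item The value of a planar net is invariant under isotopy. Changing the fixed lift applies $D$ to it.
\item Close the $X$-strand of $g:Fx\otimes X\to DX$ on the right, or on the left over the $Fx$-strand, and apply $\tau$. Both give the same morphism $t(g):x\to1$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) As for pivotal categories \cite[Ch.\,2]{TV17}, one has to check exchanges of heights, zig-zags, and turning a coupon by $2\pi$. The first two are clear. The third replaces $f:X\to Y$ by $j_{DY}^{-1}(Df)^{**}j_{DX}$, since $j$ is monoidal. This equals $f$ by naturality. Changing the lift applies $D$ to every colour, cup and cap.

2) Put $Y=DX$. The left closure gives
\[
 t^l\big(g(\id\otimes j_Y^{-1})\big)=t^r\big(\rho_Yg(\id\otimes j_Y^{-1})\big)=t^r\big((j_Y^{**})^{-1}\rho_Yg\big)=t^r(j_Xg)\,,
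\]
which is the right closure.
\end{proof}

\subsection{Twisted Central Objects}
\begin{definition}
An object of the category $\Lsp$ of \emph{spin line defects} is a triple $(z,\nu,e)$. Here $z\in\Fc$ satisfies $Dz=z$, the \emph{degree} $\nu$ lies in $\Zb_2$, and $e_X:z\otimes X\to D^\nu X\otimes z$ is a natural isomorphism with
\[
 e_{X\otimes Y}=(\id\otimes e_Y)(e_X\otimes\id)\,,\qquad De_X=e_{DX}\,,\qquad e_{Fx}=\beta_{z,x}\,.
\]
Morphisms exist only between objects of equal degree. They are the $D$-fixed morphisms of $\Fc$ which commute with $e$.
\end{definition}

The next statement should be compared with the ribbon structures on Drinfeld centres in \cite{Shi17}.

\begin{proposition}
$\Lsp$ is a ribbon category with braiding $e_{z'}:z\otimes z'\to z'\otimes z$ and pivotal structure $j$.
\end{proposition}
\begin{proof}
Tensor products and duals are formed as in a Drinfeld centre, and degrees add. Naturality of $e$ with respect to $e'_X$, together with $D^\nu e'_X=e'_{D^\nu X}$, shows that $e_{z'}$ is a morphism of $\Lsp$. The hexagon identities hold by construction. Naturality of $j$ with respect to $e_X$ shows that $j_z:z\to z^{**}$ is a morphism of $\Lsp$. So $\Lsp$ is braided and pivotal.

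Let $\theta^l,\theta^r:z\to z$ be obtained by closing the left or the right strand of $e_z$. We must show that they agree. For $g:Fx\otimes z\to z$, the morphism $t(\theta^lg)$ is $\tau$ of a figure-eight, with $g$ on the lower strand just before the crossing. Moving $g$ under the crossing turns it into $D^\nu g$. The $Fx$-strand can follow, because $e_{Fx}=\beta_{z,x}$. Now $g$ lies on the other lobe, so Lemma~\ref{lem:nets} gives
\[
 t(\theta^lg)=t(\theta^r\circ D^\nu g)=t(\theta^rg)\,.
\]
The second equality holds because $\theta^r$ and $t$ are $D$-invariant. By Lemma~\ref{lem:nondeg}, $\theta^l=\theta^r$.
\end{proof}

\section{The Gauging Construction}\label{sec:gauging}
We let the gauged theory occupy a region $W$ of an oriented manifold and remove $W$ one handle at a time. What remains is a $\Cc$-coloured ribbon graph, on which we evaluate $\Zor$. In this section $\Fc$ is a separable Frobenius category over $\Cc$. Using $j_P$, we regard $w$ as a morphism $P\to DP$.

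\subsection{Bordisms and Configurations}
We use the bordism categories of \cite[Sec.\,4.1]{GR24}. The morphisms of $\Bordor(\Cc)$ are oriented bordisms containing $\Cc$-coloured ribbon graphs. Those of $\Bordsp(\Lsp)$ are triples $(M,E,s)$, where $E$ is an $\Lsp$-coloured ribbon graph and $s$ is an admissible spin structure. Boundary parametrisations include isomorphisms of spin structures. This is equivalent to the description by marked points in loc.\ cit. A TFT \emph{respects skein relations} if its value depends on the part of a graph inside a cube only through the Reshetikhin-Turaev evaluation of that part. Our construction only changes the graph inside a given oriented bordism. It therefore applies unchanged to the extensions of these categories which absorb an anomaly, and we omit them from the notation.

\begin{definition}
A \emph{configuration} in a compact oriented three-manifold $M$ consists of
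\begin{itemize}
\item a compact three-dimensional submanifold $W$ of the interior of $M$, whose boundary we call the \emph{wall} and coorient towards $W$;
\item an $\Lsp$-coloured ribbon graph $E\subset W$ with an admissible spin structure on $W\setminus E$;
\item a net $\Gamma$ on the wall;
\item a $\Cc$-coloured ribbon graph $G$ in the closure of $M\setminus W$, which may end on $\partial M$.
\end{itemize}
A ribbon of $E$ coloured by $z$, or of $G$ coloured by $x$, may run flat onto the wall, with matching coorientation. It then continues as a strand of $\Gamma$ coloured by $z$ or $Fx$, respectively.
\end{definition}

A \emph{box} is an embedded copy $Q$ of $[0,1]^2\times[-1,1]$, with oriented coordinates $\xi_1,\xi_2,\xi_3$, such that $Q\cap W$ is empty, all of $Q$, or the upper half $\xi_3\ge0$. The graphs may leave $Q$ only through the source face $\xi_2=0$ and the target face $\xi_2=1$. In the first two cases the \emph{value} of $Q$ is its evaluation in $\Cc$ or in $\Lsp$.

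In the third case, give the ribbons the blackboard framing and project them to the wall. Choose a lift of the coordinate frame on the face $\xi_3=1$ and transport it vertically downwards. This gives a lift on the wall which is exchanged exactly across the projections of odd strands. Read the diagram as in Section~\ref{sec:nets}. Apply $F$ to the colours of $G$, use $\beta$ where a strand of $G$ passes underneath, and use $e$ where a strand of $E$ passes on top. Where both rules apply they agree. The value is a morphism of $\Fc$, and the other choice of lift changes it by $D$.

\begin{lemma}\label{lem:box}
The value of a box is invariant under isotopies of $Q$ which fix $\partial Q$ and preserve $W$.
\end{lemma}
\begin{proof}
Only the third case needs proof. Planar isotopies are covered by Lemma~\ref{lem:nets}. Moves within $G$ or within $E$ hold because $\Cc$ and $\Lsp$ are ribbon and their functors to $\Fc$ preserve cups and caps. The remaining moves are cancellations of inverse crossings, and passages of a strand across a coupon, cup, cap, crossing or landing point. A strand of $G$ may pass under any of these by naturality of $\beta_{X,x}$ in $X$. A strand of $E$ may pass over them by naturality of $e$, where $D^\nu$ accounts for the change of lift. Any strand may pass over a part of $G$ by naturality of $\beta_{X,x}$ in $x$, and under a part of $E$ since that part is a morphism of $\Lsp$.
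\end{proof}

A \emph{local relation} replaces the contents of a box by other contents with the same boundary and the same value. Let $\Kc(M,W)$ be the set of configurations with region $W$, modulo local relations, isomorphisms of spin structures, and isotopies of $M$ which fix $\partial M$ and preserve $W$. In particular, $\Kc(M,\emptyset)$ is the set of skein classes of $\Cc$-coloured ribbon graphs in $M$.

\subsection{Handle Moves}
Let $K$ be a configuration and $C\subset W$ a cocore in general position. We define a configuration $H_CK$ with region $W_C$ as follows.
\begin{description}
\item[Point.] Remove a small ball around $C$ and put the coupon $\phi$ on the new sphere. No lift is needed, since $D\phi=\phi$ by \eqref{eq:Dtheta}.
\item[Arc.] Drill a tunnel along $C$. On a meridian of the tunnel put the loop $\Omega$ with colour $P$ and one coupon $w:P\to DP$. This is a net, because going round the meridian exchanges the lifts. We choose the orientation of $\Omega$ and the lift at which its coupon reads $w$.
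\item[Disc.] By local relations, push the strands of $E$ which cross $C$ onto the wall. Choose a thin box along an arc of $\partial C$ containing all intersections with the net, and choose a lift. The box has value $\id_X$ for some $X$. Replace its contents by a coupon $u_X$, an $RX$-ribbon which leaves the wall and returns to it, and a coupon $v_X$. Now $\partial C$ misses the net, and we cut $W$ along $C$.
\item[Ball.] After an isotopy, choose a box whose upper half is $C$. Its value is a morphism $g:Fx\to Fy$. Replace its contents by a single coupon $\tau(g)$ of $G$.
\end{description}
The triple $(P,w,\phi)$ counts as one of the choices, and may differ from move to move.

\begin{lemma}\label{lem:ball}
For a ball $C$, the move $H_C$ induces a map $\Kc(M,W)\to\Kc(M,W_C)$ which is independent of all choices.
\end{lemma}
\begin{proof}
The lift does not matter, since $\tau(Dg)=\tau(g)$. First fix an identification of $C$ with the upper half of a box, such that the net lies in the interior of the face $\xi_3=0$. Choose a thin lower half which contains only the ribbons landing on $C$, and lead them all out through the source face. This gives a value $g_0:Fx_0\to1$. For any other lower half, we can isotope these ribbons so that they first follow the route just chosen. The new value is then $Fh\circ(\id\otimes g_0\otimes\id)\circ Fh'$, where $h$ and $h'$ are the values of the remaining $\Cc$-coloured graph. By Lemma~\ref{lem:tau}\,(1), both boxes produce the same skein class.

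By Lemma~\ref{lem:box} the result is now invariant under isotopies which keep the net inside the face $\xi_3=0$. The rest of $\partial C$ is a disc around a point $\infty$. During a generic isotopy of the net on $\partial C$, coupons and landing points avoid $\infty$, and strands cross it finitely often. Each crossing exchanges a right closure with a left closure. By Lemma~\ref{lem:nets}\,(2) this does not change $\tau(g_0)$.

The result is thus invariant under all isotopies. It is independent of the identification, because any two oriented parametrisations of a three-ball are isotopic. Finally, a local relation in a box meeting $C$ can be shrunk to lie inside the chosen box, where it does not change the value.
\end{proof}

\begin{proposition}\label{prop:moves}
Every move $H_C$ induces a map $\Kc(M,W)\to\Kc(M,W_C)$ which is independent of all choices. If $C$ and $C'$ cancel, then $H_{C'}H_C$ is the identity.
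\end{proposition}
\begin{proof}
We use descending induction on $d=\dim C$, starting from Lemma~\ref{lem:ball}. So assume that moves in dimension $d+1$ are well defined.

\emph{Step 1: cancellation.} We show $H_{C'}H_CK=K$ for arbitrary choices in $H_C$. By induction we are free to make convenient choices in $H_{C'}$.

Let $d=2$, and suppose that the ball $C'$ lies on the source side of the box chosen for $H_C$. Shrink all decorations of $C'$ into an adjacent box, and lead the attached ribbons of $G$ out through its source face. This box has a value $a:Fx\to X$. After $H_C$, the ball has value $u_Xa$, so $H_{C'}$ replaces it by the coupon $\tau(u_Xa)$. Push the wall back across the vacated ball. The box with value $a$ has become one with value $v_X\circ F\tau(u_Xa)$. This is a local relation by the first identity in \eqref{eq:cut}. If $C'$ lies on the target side, use the second identity.

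Let $d=1$. Choose coordinates near $C'$ in which $W$ is the upper half-space and $C$ is a semicircle over a segment in the $\xi_1$-direction. Push the strands of $E$ which cross $C'$ down to this segment, and let $X$ be the product of all strands crossing it. The tunnel is a tube with two feet on the plane $\xi_3=0$. When slid down to the plane, $\Omega$ runs clockwise round exactly one of the feet. Slide it there, and rotate the coordinates so that this is the right foot. Choose the lift at which the coupon reads $w$. The strands crossing $\partial C'$ now form $X\otimes P$. Apply $H_{C'}$ and push the wall back to the plane. The effect is to replace $\id_X$ by $\tr^r_P((\id_X\otimes w)\Lambda_{X\otimes P})$. This is a local relation by \eqref{eq:S1}.

Let $d=0$. For $H_{C'}$ use a pair $(P,w)$ with which $\phi$ satisfies \eqref{eq:S2}, and choose the orientation and lift of $\Omega$ as before. After the wall is pushed back, it carries a small loop $\Omega$ around $\phi$. This can be erased by \eqref{eq:S2}.

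\emph{Step 2: parallel cocores.} Let $C_1$ and $C_2$ be disjoint parallel cocores of dimension $d$, each with its own choices. The product region between them gives a cocore $C'$ of dimension $d+1$, which cancels either of them. The moves along $C_1$ and $C_2$ take place in disjoint sets, so Step 1 gives
\[
 H_{C_1}K=H_{C'}H_{C_2}H_{C_1}K=H_{C'}H_{C_1}H_{C_2}K=H_{C_2}K\,.
\]
Here $W_{C_1}$ and $W_{C_2}$ are identified by sliding along $C'$. Note that $C'$ may meet $\Gamma$ and $E$.

\emph{Step 3: conclusion.} Two choices for the same $C$ give the same result, since both can be compared with one parallel copy. Any isotopy of $C$ can be divided into short steps whose end positions have a common parallel push-off. So $H_CK$ is carried along by isotopies of $C$ in $W$. Equivalently, it is unchanged by isotopies of the decorations. The box of a local relation can be shrunk and moved away from $C$, after which the relation commutes with $H_C$.
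\end{proof}

\subsection{Construction of \texorpdfstring{$\Zsp_\Fc$}{the Spin TFT}}
\begin{theorem}\label{thm:evaluation}
There is a unique assignment of a skein class $\langle K\rangle\in\Kc(M,\emptyset)$ to each configuration $K$ in $M$ which is invariant under isotopies, local relations and handle moves, and which is the class of $G$ when $W$ is empty.
\end{theorem}
\begin{proof}
We must define $\langle K\rangle$ by applying the moves along a dismantling of $W$. It remains to check invariance under the operations of Theorem~\ref{thm:cerf}.

In the first operation, let $K'$ be the current configuration and extend the isotopy to an isotopy of $M$ ending in $\varphi$. Dismantling $K'$ along the new cocores is the same as dismantling $\varphi^{-1}K'$ along the old ones and then applying $\varphi$. But $\varphi^{-1}K'$ is equivalent to $K'$, and $\varphi$ acts trivially on skein classes. So the result is unchanged by Proposition~\ref{prop:moves}. The second operation exchanges moves with disjoint supports. The third is the last statement of Proposition~\ref{prop:moves}.
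\end{proof}

A closed manifold $(M,E,s)$ is a configuration with $W=M$. So it determines a skein class $\langle M,E,s\rangle$.

Now let $\Sigma$ be an object of $\Bordsp(\Lsp)$. On each component choose a point, and loops based at it which cut the component into a disc, all avoiding the punctures. In the cylinder $\Sigma\times[-1,1]$, apply handle moves in the level $\Sigma\times\{0\}$: first at the points, then along the loops, then along the discs. We call this, with all choices made, a \emph{slicing} of $\Sigma$. Afterwards $W$ misses the middle level, and one ribbon of $G$ crosses each component of that level. So the middle level is an object $\bar\Sigma$ of $\Bordor(\Cc)$. Let $K_\Sigma^-$ and $K_\Sigma^+$ be the parts below and above it.

For a morphism $M:\Sigma\to\Sigma'$ of $\Bordsp(\Lsp)$ between sliced surfaces,
\[
 \widehat M:=K_\Sigma^+\cup_\Sigma M\cup_{\Sigma'}K^-_{\Sigma'}
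\]
is a configuration in the oriented bordism underlying $M$, with collars added. We put
\[
 Y(M):=\Zor\big(M,\langle\widehat M\rangle\big):\Zor(\bar\Sigma)\to\Zor(\bar\Sigma')\,.
\]

\begin{theorem}\label{thm:main}
Let $\Cc$ be a ribbon category, $\Sc$ an idempotent-complete symmetric monoidal category, and $\Zor:\Bordor(\Cc)\to\Sc$ a TFT respecting $\Cc$-skein relations. Let $\Fc$ be a separable Frobenius category over $\Cc$. Then $Y(\Sigma\times I)$ is an idempotent. If $\iota_\Sigma$ and $\pi_\Sigma$ split it, then
\[
 \Zsp_\Fc(\Sigma):=\mathrm{im}\,Y(\Sigma\times I)\,,\qquad \Zsp_\Fc(M):=\pi_{\Sigma'}\circ Y(M)\circ\iota_\Sigma
\]
define a symmetric monoidal functor $\Zsp_\Fc:\Bordsp(\Lsp)\to\Sc$ which respects $\Lsp$-skein relations. Up to monoidal isomorphism it is independent of the slicings and of $(P,w,\phi)$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:evaluation}, $Y(M)$ is well defined. It depends only on the diffeomorphism class of $(M,E,s)$, because the moves are natural under diffeomorphisms. It respects $\Lsp$-skein relations, because these are local relations.

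Let $M:\Sigma\to\Sigma'$ and $M':\Sigma'\to\Sigma''$. The configuration $\widehat M\cup\widehat{M'}$ arises from $\widehat{M'\circ M}$ by the handle moves of the slicing of $\Sigma'$. Its region is a disjoint union of two parts, which can be dismantled separately. Hence
\[
 \langle\widehat{M'\circ M}\rangle=\langle\widehat M\rangle\cup\langle\widehat{M'}\rangle\,,\qquad\text{and so}\qquad Y(M'\circ M)=Y(M')\circ Y(M)\,.
\]
Therefore $Y(\Sigma\times I)$ is an idempotent which is absorbed by every $Y(M)$. The formulas thus define a functor on the category of sliced surfaces and spin bordisms.

Give a disjoint union the union of the slicings. Then $Y$ takes disjoint unions to tensor products. It takes the symmetry bordism to the symmetry of $\Sc$ composed with the idempotents. So the functor is symmetric monoidal. Forgetting the slicing is a symmetric monoidal equivalence onto $\Bordsp(\Lsp)$, and choosing slicings amounts to choosing an inverse of it. Any two inverses are monoidally isomorphic. The triple $(P,w,\phi)$ enters only through the slicings, by Proposition~\ref{prop:moves}.
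\end{proof}

\subsection{Spin Refinements}
Call $\Fc$ \emph{spherical} if it is equipped with a pivotal structure $j$ such that $j_{Fx}=F\delta_x$ and $j_X^{**}j_X=\rho_X$. Then \eqref{eq:D} holds with $D=\mathrm{Id}$, and no colour depends on a lift. The construction then makes no use of spin structures and gives an oriented TFT
\[
 \Zor_\Fc:\Bordor(\Lor)\to\Sc\,.
\]
Here $\Lor$ consists of the triples $(z,0,e)$ for $D=\mathrm{Id}$. It is the centraliser of $\Cc$ in the Drinfeld centre of $\Fc$, with reversed braiding. Via $X\mapsto(X,X,j_X,j_X)$, the restriction of $\Zsp_\Fc$ to these lines is the pullback of $\Zor_\Fc$.

For general $\Fc$, let $\Fc^D$ be the category of $D$-fixed objects and morphisms. For fusion categories this is the sphericalisation of \cite{ENO05}. The following extends the closed case of \cite[Thm.\,4.6.1]{GR24}.

\begin{proposition}\label{prop:refinement}
Suppose that $\Cc$, $\Fc$ and $\Sc$ are additive and linear over a field of characteristic not $2$, with linear structure functors and linear $\tau$. Suppose that $\Cc$ is idempotent-complete and that $\Zor$ is linear in each coupon. Then $\Fc^D$ is a spherical separable Frobenius category over $\Cc$, and for closed connected $M$,
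\[
 \Zor_{\Fc^D}(M)=\frac12\sum_{s\in\mathrm{Spin}(M)}\Zsp_\Fc(M,s)\,.
\]
\end{proposition}
\begin{proof}
For $X=DX$ define an involution $N_X$ of $RX$ by $Dv_X=v_XFN_X$. Under the bijections $\Fc(Fx,X)\cong\Cc(x,RX)$ and \eqref{eq:F}, $D$ becomes composition with $N_X$. So $\Fc^D$ is Frobenius with the same $\tau$, with right adjoint $\mathrm{im}\,\frac12(\id+N_X)$, and with $\Lambda^D_X=\frac12(v_X+Dv_X)u_X$. It is spherical by Lemma~\ref{lem:nets}\,(2). Note that $Dv_X\circ u_X$ acts like an exchange of lifts: a morphism $f$ moved past it becomes $Df$.

The object $P\oplus DP$ is isomorphic to a $D$-fixed object $\tilde P$, on which $w$ and $Dw$ combine to a $D$-fixed endomorphism $\tilde w$. Let $q$ be the projector onto $P$, so that $Dq=\id-q$ and $\tilde wq=Dq\circ\tilde w$. Slide $q$ once round a $\tilde P$-loop with coupon $\tilde w$. If going round exchanges the lifts, the loop is the sum of the loops for $(P,w)$ and $(DP,Dw)$. Otherwise it is zero. Both pairs satisfy \eqref{eq:S1} and \eqref{eq:S2} in $\Fc$, so $(\tilde P,\tilde w,\phi/2)$ satisfies them in $\Fc^D$.

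Take a Heegaard splitting of $M$ of genus $g$. Replacing $v_X$ by $Dv_X$ at a disc amounts to regluing the spin structure along that disc. So the $g$ disc moves for $\Fc^D$ give $2^{-g}$ times the sum over all spin structures on the handlebody. Those which do not extend to $M$ contribute zero. For the others, the $g$ loops give a factor $2^g$ and the point gives a factor $\frac12$.
\end{proof}

\section{Applications}\label{sec:applications}
\subsection{Commutative Frobenius Algebras}
Let $\Cc$ be idempotent-complete and let $(A,\mu,\eta,\Delta,\epsilon)$ be a commutative $\Delta$-separable Frobenius algebra in $\Cc$. Let $\Fc=\Cc_A$ be its monoidal category of left modules, with the conventions of \cite[Sec.\,3]{GR24}. Put $Fx=A\otimes x$ and let $\beta_{X,x}$ be induced by $c_{X,x}$. Every module is a retract of a free one, so $\Fc$ is rigid.

\begin{proposition}\label{prop:GR}
\begin{enumerate}
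\item $\Cc_A$ is a separable Frobenius category over $\Cc$, with $P=1$ and $w=\phi=\id$.
\item $\Lsp$ is ribbon equivalent to the category of equivariant Nakayama-local modules of \cite[Def.\,3.3.3]{GR24} with a specified degree.
\item On bordisms without line defects, $\Zsp_\Fc$ is the functor of \cite[Sec.\,4.4]{GR24}.
\end{enumerate}
\end{proposition}
\begin{proof}
1) The functor $R$ is the forgetful functor and $v_X$ is the action. Put $\tau(g)=\epsilon g(\eta\otimes\id)$. Then \eqref{eq:F} is the Frobenius property, and $u_X=(\id_A\otimes v_X)(\Delta\eta\otimes\id_X)$. So $\Lambda_X=\id_X$ by $\Delta$-separability.

2) By \eqref{eq:Dtheta}, $D$ acts on $\Fc(Fx,1)=\Cc(x,A)$ by composition with $\theta_A^{-1}=N_A$. By duality it acts on all morphisms of free modules by conjugation with $N_A\otimes\id$. Passing to retracts identifies $D$ with the action which twists a module by $N_A$. So $D$-fixed objects are equivariant modules $(z,t_z)$.

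The isomorphism $e$ is prescribed on free modules. Their morphisms are generated by $F(\Cc)$ and $v_1:FA\to1$. So $e$ extends to $\Fc$, necessarily uniquely, if and only if it is natural with respect to $v_1$. This condition reads $v_z(N_A^\nu\otimes\id)c_{z,A}c_{A,z}=v_z$, which is Nakayama-locality of degree $\nu$. The braiding is induced by $(t_{z'}^\nu\otimes\id)c_{z,z'}$. Pulling $v_z$ through a left curl shows that the twist is $t_z^{1+\nu}\theta_{Rz}$. These are the structure morphisms of \cite{GR24}.

3) Point and arc moves add no decoration. So a slicing gives one $A$-puncture on each component. Take a ribbon one-skeleton $G_s$ representing $s$ as in \cite{GR24}, and dismantle $W$ to a neighbourhood of it. The framing of $G_s$ has a global lift, and we use this lift in all remaining moves. Each edge gives an $A$-ribbon. A vertex with $m$ incoming and $n$ outgoing edges gives $\tau(u_1^{\otimes n}v_1^{\otimes m})$, which is the iterated product followed by the iterated coproduct. This is the colouring of $G_s$ in \cite{GR24}.
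\end{proof}

Only objects of pure degree colour the bordisms of \cite{GR24}. Theorem~\ref{thm:main} therefore provides a TFT on their bordism category, as in \cite[Thm.\,4.5.4]{GR24}.

\subsection{Fusion Categories and Reshetikhin-Turaev TFTs}
Here all categories and functors are linear over an algebraically closed field $k$, and $\dim\Fc$ denotes the global dimension \cite{ENO05}.

\begin{proposition}\label{prop:fusion}
Let $\Cc$ be a ribbon fusion category and $\Fc$ a fusion category over $\Cc$, with $\dim\Cc\neq0\neq\dim\Fc$. Then $\Fc$ is separable Frobenius, with $\phi=\dim\Cc/\dim\Fc$.
\end{proposition}
\begin{proof}
Define $\tau(g)$ by $\tau(g)\circ h=g\circ Fh\in k$ for all $h:1\to x$. Both sides of \eqref{eq:F} are then dual to $\Fc(1,X)=\Cc(1,RX)$, so \eqref{eq:F} holds.

Let $p_X$ be the projector onto the summands of $X$ isomorphic to $1$. For simple $X$ choose $\gamma:X\cong X^{**}$. Then $p_{X\otimes X^*}=\tr^r(\gamma)^{-1}\coev_X\ev_{X^*}(\gamma\otimes\id)$. Put $P=\bigoplus_XX^*$ and $w_0=\bigoplus_X\tr^r(\gamma)(\gamma^*)^{-1}$, with sums over the simple objects. The zig-zag identities give
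\begin{equation}\label{eq:absolute}
 \tr^r_P\big((\id_X\otimes w_0)p_{X\otimes P}\big)=\id_X
\end{equation}
for simple $X$, and hence for all $X$. By definition, $\tr^r(w_0)=\dim\Fc$.

For simple $x\in\Cc$ and $g:Fx\to Fx$, Lemma~\ref{lem:tau}\,(1) gives $\tau(g)=\dim(x)^{-1}\tr^r(F\delta_x\circ g)\,\id_x$. Now $\Lambda_X$ is the sum, over simple $x$, of the composites of bases of $\Fc(X,Fx)$ and $\Fc(Fx,X)$ which are dual with respect to $\tau$. Bending the $Fx$-strand turns this into
\[
 \Lambda_X=\sum_x\dim(x)\,\tr^r_{Fx}\big((\id_X\otimes F\delta_x)\,p_{X\otimes Fx}\big)\,.
\]
Insert this into $\tr^r_P((\id\otimes w_0)\Lambda_{X\otimes P})$ and exchange the two loops using $\beta_{P,x}$. The $P$-loop disappears by \eqref{eq:absolute} for $X\otimes Fx$, and $\dim\Cc\cdot\id_X$ remains. So $w=w_0/\dim\Cc$ satisfies \eqref{eq:S1}, and \eqref{eq:S2} follows.
\end{proof}

Now let $\mathrm{char}\,k=0$, let $\Cc$ be modular, and let $\Zor$ be its Reshetikhin-Turaev TFT for a square root $\Dc_\Cc$ of $\dim\Cc$. The orbifold of $\Zor$ by a simple orbifold datum is the Reshetikhin-Turaev TFT of a modular category $\Bc$ \cite[Thm.\,4.1]{CMRSS21}. By \cite[Thm.\,1.4]{Mul22}, the categories $\Bc$ which occur are exactly those for which $\Cc\boxtimes\Bc^{\mathrm{rev}}$ is ribbon equivalent to the centre of a spherical fusion category $\Fc$. Such an $\Fc$ is spherical in our sense, as one sees by composing \eqref{eq:rho} with morphisms $1\to x$, and $\Lor\simeq\Bc$. The next result shows that we recover all these orbifolds, up to the choice of a square root of $\dim\Bc$.

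\begin{proposition}\label{prop:RT}
$\Zor_\Fc$ is isomorphic to the Reshetikhin-Turaev TFT of $\Bc$ for the square root $\Dc_\Bc=\dim\Fc/\Dc_\Cc$.
\end{proposition}
\begin{proof}
Write $\omega^\Cc$ and $\omega^\Bc$ for the Kirby colours, and use a subscript for the curve that carries a colour. Let $m,\ell$ be curves on a torus which meet once. The central object induced from $X\in\Fc$ is $I(X)=\bigoplus_iX_i\otimes X\otimes X_i^*$, summed over simple objects, with the half-braiding of \cite[Thm.\,2.3]{KB10}. In $\Omega_m\cup I(X)_\ell$, the sum over the colour of $\Omega_m$ joins the two $X_i$-loops into one contractible loop. So this net equals $(\dim\Fc/\dim\Cc)\,X_\ell$. The Kirby colour of the centre is $\sum_i\dim(X_i)I(X_i)=\omega^\Cc\otimes\omega^\Bc$. Therefore
\begin{equation}\label{eq:torus}
 \dim\Fc\cdot\Omega_\ell=\Omega_m\cup\omega^\Cc_\ell\cup\omega^\Bc_\ell\,.
\end{equation}

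Let $M_L$ be obtained by surgery on a link $L\subset S^3$ disjoint from a $\Bc$-coloured graph $E$. Let $m$ and $\ell$ be the meridian and the framing curve of a component. A point move and an arc move remove the corresponding solid torus from $W=M_L$ and leave $\phi\,\Omega_\ell$. Apply \eqref{eq:torus}, push $\omega^\Bc_\ell$ into $W$, and push $\omega^\Cc_\ell$ out of $W$, where it contracts to $\dim\Cc$. Then use $\dim\Cc\cdot\Omega_m=\Omega_m\cup\omega^\Cc_m$ and push $\omega^\Cc_m$ out of $W$.

In the surgery formula for $\Zor$, the loop $\omega^\Cc_m$ erases its component of $L$ and gives a factor $\dim\Cc$. We are now in $S^3$, where $\phi\,\Omega_m$ lets us refill the solid torus. Writing $\kappa$ for the anomaly of $\Zor$ and $\sigma(L)$ for the signature, we get
\[
 \Zor_\Fc(M_L,E)=\Dc_\Bc^{-|L|}\kappa^{-\sigma(L)}\,\Zor_\Fc\big(S^3,E\cup L(\omega^\Bc)\big)\,.
\]
On $S^3$, a point move and a ball move give $\phi\,\Dc_\Cc^{-1}=\Dc_\Bc^{-1}$ times the evaluation of the graph. Taking for $L$ an unknot with framing $1$ shows that $\kappa$ is also the anomaly of $\Bc$. So the two TFTs agree on closed manifolds. In characteristic zero, two such TFTs are isomorphic as soon as the state spaces of one are spanned by bordisms from $\emptyset$ \cite[Thm.\,III.3.7]{Tur10}. This holds for Reshetikhin-Turaev TFTs.
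\end{proof}

\subsection{Graded Extensions}\label{sec:graded}
Let $\Cc$ be any additive $k$-linear ribbon category, and let $\mathsf G$ be a finite group whose order is invertible in $k$. Let $\Fc=\bigoplus_{g\in\mathsf G}\Fc_g$ be a graded category over $\Cc$ such that $F$ identifies $\Cc$ with the neutral component. Suppose that each $\Fc_g$ contains an object $P_g$ with a morphism $w_g:P_g\to P_g^{**}$ whose right closure is $\id_1$. Take $\tau=\id$. Then $\Lambda$ projects onto the neutral component, and
\[
 P=\bigoplus_gP_g\,,\qquad w=\bigoplus_gw_g\,,\qquad\phi=|\mathsf G|^{-1}
\]
satisfy \eqref{eq:S1} and \eqref{eq:S2}. Theorem~\ref{thm:main} thus gauges the symmetry $\mathsf G$ on spin manifolds. This requires neither semisimplicity nor an extension of the pivotal structure of $\Cc$ to $\Fc$.

\begin{example}\label{ex:RP3}
Let $\Cc=\sVect$ over $\mathbb C$ with trivial twist, so that the odd line $\Pi$ has dimension $-1$. Let $\Zor$ be the trivial $\sVect$-valued TFT \cite[Sec.\,4]{RSW23}, which evaluates a graph without regard to its embedding. Every commutative Frobenius algebra in $\Cc$ has $N_A=\theta_A=\id$. So none of the theories obtained from $\Zor$ by the construction of \cite{GR24} distinguishes spin structures.

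Let $\Fc$ be the pointed braided category of $\Zb_4$ with quadratic form $a\mapsto e^{2\pi ia^2/8}$. The objects $0$ and $2$ span a braided copy of $\sVect$, so $\Fc$ is a $\Zb_2$-graded extension as above. The object $1\in\Zb_4$ has a $D$-fixed lift $V$, since $j_V^{**}j_V=\rho_V$ can be solved by taking a square root in $\mathbb C$. The left and right dimensions of $V$ are mutually inverse, and they are equal by Lemma~\ref{lem:nets}\,(2). So $V\otimes V$ has dimension $1$, while $F\Pi$ has dimension $-1$. It follows that the isomorphism $v_{V\otimes V}:F\Pi\to V\otimes V$ satisfies $Dv_{V\otimes V}=-v_{V\otimes V}$.

Dismantle $\mathbb{RP}^3$ to a solid torus on which $\Omega$ crosses the meridian disc twice. We have $P=1\oplus V$ and $\phi=\frac12$. The summand $1$ contributes $1$. The summand $V$ gives a $\Pi$-loop with an invertible coupon, and so contributes some $\zeta\ne0$. Changing the spin structure replaces $v_{V\otimes V}$ by $Dv_{V\otimes V}$. The two spin structures on $\mathbb{RP}^3$ therefore have the distinct invariants $\frac12(1+\zeta)$ and $\frac12(1-\zeta)$.
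\end{example}

\begin{thebibliography}{CMRSS21}
\small
\bibitem[ALW19]{ALW19} D.~Aasen, E.~Lake, K.~Walker, \emph{Fermion condensation and super pivotal categories}, arXiv:1709.01941.
\bibitem[Bel98]{Bel98} A.~Beliakova, \emph{Spin topological quantum field theories}, Internat.\ J.\ Math.\ 9 (1998).
\bibitem[BGK17]{BGK17} L.~Bhardwaj, D.~Gaiotto, A.~Kapustin, \emph{State sum constructions of spin-TFTs and string net constructions of fermionic phases of matter}, arXiv:1605.01640.
\bibitem[BM96]{BM96} C.~Blanchet, G.~Masbaum, \emph{Topological quantum field theories for surfaces with spin structure}, Duke Math.\ J.\ 82 (1996).
\bibitem[Cer70]{Cer70} J.~Cerf, \emph{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ.\ Math.\ IH\'ES 39 (1970).
\bibitem[CGHP23]{CGHP23} F.~Costantino, N.~Geer, B.~Ha\"ioun, B.~Patureau-Mirand, \emph{Skein (3+1)-TQFTs from non-semisimple ribbon categories}, arXiv:2306.03225.
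\bibitem[CL25]{CL25} N.~Carqueville, T.~L\"uders, \emph{Orbifolds, higher dagger structures, and idempotents}, preprint (2025).
\bibitem[CMRSS21]{CMRSS21} N.~Carqueville, V.~Mulevi\v{c}ius, I.~Runkel, G.~Schaumann, D.~Scherl, \emph{Reshetikhin-Turaev TQFTs close under generalised orbifolds}, arXiv:2109.04754.
\bibitem[CRS19]{CRS19} N.~Carqueville, I.~Runkel, G.~Schaumann, \emph{Orbifolds of $n$-dimensional defect TQFTs}, arXiv:1705.06085.
\bibitem[CRS20]{CRS20} N.~Carqueville, I.~Runkel, G.~Schaumann, \emph{Orbifolds of Reshetikhin-Turaev TQFTs}, arXiv:1809.01483.
\bibitem[DSPS20]{DSPS20} C.~Douglas, C.~Schommer-Pries, N.~Snyder, \emph{Dualizable tensor categories}, Mem.\ Amer.\ Math.\ Soc.\ 268 (2020).
\bibitem[ENO04]{ENO04} P.~Etingof, D.~Nikshych, V.~Ostrik, \emph{An analogue of Radford's $S^4$ formula for finite tensor categories}, arXiv:math/0404504.
\bibitem[ENO05]{ENO05} P.~Etingof, D.~Nikshych, V.~Ostrik, \emph{On fusion categories}, Ann.\ of Math.\ 162 (2005).
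\bibitem[FSS20]{FSS20} J.~Fuchs, G.~Schaumann, C.~Schweigert, \emph{Eilenberg-Watts calculus for finite categories and a bimodule Radford $S^4$ theorem}, Trans.\ Amer.\ Math.\ Soc.\ 373 (2020).
\bibitem[FST26]{FST26} D.~Freed, C.~Scheimbauer, C.~Teleman, \emph{Fully local Reshetikhin-Turaev theories}, arXiv:2601.05518.
\bibitem[GG26]{GG26} J.~R.~G\'omez Garc\'ia, \emph{HOMFLY parabolic restriction, defect skein theory and the Turaev coproduct}, arXiv:2601.03196.
\bibitem[GK16]{GK16} D.~Gaiotto, A.~Kapustin, \emph{Spin TQFTs and fermionic phases of matter}, arXiv:1505.05856.
\bibitem[GR24]{GR24} J.~Gr\"one, I.~Runkel, \emph{Three-dimensional spin TFTs from gauging line defects}, arXiv:2406.17336.
\bibitem[HPT16]{HPT16} A.~Henriques, D.~Penneys, J.~Tener, \emph{Categorified trace for module tensor categories over braided tensor categories}, Doc.\ Math.\ 21 (2016).
\bibitem[Juh18]{Juh18} A.~Juh\'asz, \emph{Defining and classifying TQFTs via surgery}, Quantum Topol.\ 9 (2018).
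\bibitem[KB10]{KB10} A.~Kirillov Jr., B.~Balsam, \emph{Turaev-Viro invariants as an extended TQFT}, arXiv:1004.1533.
\bibitem[LMWW23]{LMWW23} Z.~Liu, S.~Ming, Y.~Wang, J.~Wu, \emph{3-alterfolds and quantum invariants}, arXiv:2307.12284.
\bibitem[Mul22]{Mul22} V.~Mulevi\v{c}ius, \emph{Condensation inversion and Witt equivalence via generalised orbifolds}, arXiv:2206.02611.
\bibitem[M\"ul25]{Mue25} L.~M\"uller, \emph{On the higher categorical structure of topological defects in quantum field theories}, arXiv:2505.04761.
\bibitem[RSW23]{RSW23} I.~Runkel, L.~Szegedy, G.~Watts, \emph{Parity and spin CFT with boundaries and defects}, SciPost Phys.\ 15 (2023) 207.
\bibitem[Shi17]{Shi17} K.~Shimizu, \emph{Ribbon structures of the Drinfeld center of a finite tensor category}, arXiv:1707.09691.
\bibitem[Tur10]{Tur10} V.~Turaev, \emph{Quantum invariants of knots and 3-manifolds}, 2nd ed., de Gruyter (2010).
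\bibitem[TV17]{TV17} V.~Turaev, A.~Virelizier, \emph{Monoidal categories and topological field theory}, Birkh\"auser (2017).
\bibitem[Wal21]{Wal21} K.~Walker, \emph{A universal state sum}, arXiv:2104.02101.
\end{thebibliography}

\end{document}
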